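\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Exit}{\mathsf{Exit}_A}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\PSh}{\mathsf{PSh}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\Hyp}{\mathsf{Hyp}}
\newcommand{\Spaces}{\mathsf{S}}
\newcommand{\Test}{\mathsf{T}}
\newcommand{\Simp}{\mathsf{J}}
\newcommand{\Opens}{\mathfrak{O}}
\newcommand{\Cone}{\mathrm{C}}
\newcommand{\Hy}{\mathrm{H}}
\newcommand{\RR}{\mathbb{R}}
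\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Map}{Map}

\title{A direct proof of the representation theorem\\
for constructible hypersheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lejay's theorem
\[
  \Fun(\Exit(X),\Spaces)\simeq\Hyp_A(X),
\]
which describes the constructible hypersheaves on an $A$-stratified space $X$
in terms of exit paths. We treat both of its cases: conically stratified
spaces and their sequential colimits.

We write down a functor in each direction and compare stalks. Lurie's
representation theorem, the Seifert--van Kampen theorem for exit paths and
stratified homotopy invariance are not used. In the conical case the argument
needs neither paracompactness nor any assumption on the poset $A$.
\end{abstract}

\tableofcontents
\bigskip

The classical dictionary between locally constant sheaves of sets and
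representations of the fundamental groupoid has a very plain proof. Pulling a
sheaf back along paths gives a representation, taking the invariants of a
representation over each open set gives a sheaf, and one checks on stalks that
these operations undo each other. We carry this proof over to constructible
sheaves with values in the $\infty$-category $\Spaces$ of spaces.

On a space $X$ stratified by a poset $A$, paths have to be replaced by exit
paths. This idea of MacPherson was developed by Treumann \cite{Tr}. Lurie then
defined the $\infty$-category $\Exit(X)$ and proved a representation theorem
for conical stratifications, assuming that $A$ satisfies the \emph{ascending
chain condition}, that is, contains no infinite chain $a_0<a_1<\cdots$
\cite[A.9.3]{HA}. Lejay extended it, in two forms, to posets exhausted by a
sequence of downward closed subposets satisfying that condition
\cite[\S3.2]{Le}. In all these results the equivalence is the functor $\Psi$
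given by
\[
  (\Psi G)(U)=\varprojlim_{\Exit(U)}G
  \qquad\text{for $G\colon\Exit(X)\to\Spaces$ and $U\subset X$ open.}
\]
Here are the statements that we prove.

\begin{theorem*}[\ref{thm:conical}, conical case]
Let $X$ be a conically $A$-stratified space whose strata are locally of
singular shape. Then $\Psi$ is an equivalence
\[
  \Fun(\Exit(X),\Spaces)\simeq\Hyp_A(X).
\]
\end{theorem*}

\begin{theorem*}[\ref{thm:colimit}, colimit case]
Let $A$ be the union of downward closed subposets
$A_{\leq0}\subset A_{\leq1}\subset\cdots$ satisfying the ascending chain
condition. Let $X$ be an $A$-stratified space which is the colimit of their
preimages $X_{\leq n}$. Suppose that each $X_{\leq n}$ is paracompact and
conically stratified, with strata locally of singular shape. Then $\Psi$ is an
equivalence
\[
  \Fun(\Exit(X),\Spaces)\simeq\Hyp_A(X)=\Sh_A(X).
\]
\end{theorem*}

The first is Lejay's conical theorem without its hypotheses of paracompactness
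and of exhaustion of $A$. The second is his colimit theorem. As in \cite{Le},
constructibility refers to the ordinary restrictions to the strata, with no
hypercompletion.

Lejay deduces the conical case from Lurie's theorem, by a d\'evissage resting
on Haine's stratified homotopy invariance theorem (see \cite{HPT}). Lurie's
theorem relies in turn on a Seifert--van Kampen theorem for exit paths
\cite[A.7.1]{HA} and on an induction over the strata. The work closest to ours
is that of Porta and Teyssier \cite{PT}, who already allow arbitrary posets
and non-paracompact spaces, as well as more general coefficients. Their
theorem is a variant of the conical case, with locally weakly contractible
strata and hypercompleted restrictions. They invert $\Psi$ by its left
adjoint, whose value at $x$ is a colimit over all exit paths ending at $x$.
Their main difficulty is to show that this adjoint commutes with restriction
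to open unions of strata, and they too use \cite{HPT}.

Two things stand in the way of the classical proof. The first is to make
transport along exit paths coherent. For this we regard a functor on
$\Exit(X)$ as a presheaf on the category of exit simplices
$\sigma\colon|\Delta^n|\to X$, and we set
\[
  (\Phi F)(\sigma)=\Gamma(|\Delta^n|,\sigma^*F).
\]
When $F$ is constructible, a Mayer--Vietoris square shows that this is the
stalk of $F$ at the first vertex of $\sigma$. The second is to show that
$\Psi G$ is a hypersheaf, which is where Seifert--van Kampen is usually
invoked. We hypercomplete instead. Stalks do not change, so $\Phi$ still
recovers $G$, and it follows formally that $\Psi G$ is a retract of its
hypercompletion. To our knowledge this argument is new.

Several ingredients are borrowed. The computation of $\Psi$ on a conical
neighbourhood goes back to \cite[\S A.9]{HA}, and Porta and Teyssier likewise
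use that the apex of a cone is initial. The description of functors by
presheaves on simplices is Joyal's \cite{St}. Ayala, Francis and Rozenblyum
define exit paths by restricting a presheaf on stratified spaces to the
simplices \cite[\S3.3]{AFR}. A larger site is also used by Clough to reprove
the unstratified Seifert--van Kampen theorem \cite[\S6.3]{Cl}, and van Dobben
de Bruyn proves pro-\'etale exodromy by placing both sides in one category of
presheaves \cite{vDdB}. In the colimit case, the short induction on $A$ follows
Lurie and the passage to the limit follows Lejay.

The first section fixes the definitions and lists the results that we quote.
The second contains the geometry, which consists of one computation on a cone
and one on a simplex. The theorems are proved in the third section, and the
last one records some complements.

\section{Exit paths and constructibility}

\subsection{Stratified spaces}

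The open subsets of a poset $A$ are its upward closed subsets. An
\emph{$A$-stratified space} is a topological space $X$ with a continuous map
to $A$. We write $X_a$, $X_{\geq a}$ and $X_{>a}$ for the evident preimages;
the $X_a$ are the \emph{strata}. Every space over $X$ is $A$-stratified by
composition. Paracompact spaces are taken to be Hausdorff.

\begin{definition}[Conical stratification]
The cone on a space $L$ is $\Cone(L)=\{0\}\amalg((0,\infty)\times L)$. The
product $(0,\infty)\times L$ is an open subspace, and the open sets
$\Cone_\varepsilon(L)=\{0\}\amalg((0,\varepsilon)\times L)$ form a basis of
neighbourhoods of $0$. If $L$ is $A_{>a}$-stratified, we stratify $\Cone(L)$
by sending $0$ to $a$.

The space $X$ is \emph{conically stratified} if every $x\in X_a$ has an open
neighbourhood homeomorphic over $A$ to $Z\times\Cone(L)$, for some space $Z$
and some $A_{>a}$-stratified space $L$. We then identify $Z=Z\times\{0\}$ with
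an open subset of $X_a$.
\end{definition}

\begin{definition}[Exit paths]
An \emph{exit simplex} is a continuous map $\sigma\colon|\Delta^n|\to X$ such
that the stratum of $\sigma(t_0,\dots,t_n)$ depends only on the largest $i$
with $t_i>0$. (By continuity, it is then a non-decreasing function of $i$.)
Exit simplices form a simplicial subset $\Exit(X)\subset\Sing(X)$.
\end{definition}

In the situations of the two theorems $\Exit(X)$ is an $\infty$-category, as a
consequence of \cite[A.6.4]{HA}. We shall not need this.

For a functor $G\colon\Exit(X)\to\Spaces$ and a space $Y$ over $X$, we put
\[
  G[Y]=\varprojlim\bigl(\Exit(Y)\to\Exit(X)\xrightarrow{\,G\,}\Spaces\bigr).
\]
This is contravariant in $Y$, and $\Psi G$ is the presheaf $U\mapsto G[U]$ on
$X$. Restriction to a point $y\in Y$ lying over $x$ gives the
\emph{evaluation map} $G[Y]\to G(x)$.

\subsection{Constructible hypersheaves}

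All presheaves take values in $\Spaces$. For a presheaf $F$ on $X$ and a map
$f\colon Y\to X$, we write $f^*F$ for the sheafification of the presheaf
pullback.

A \emph{hypersheaf} is a presheaf which is local with respect to stalkwise
equivalences. Hypersheaves are sheaves, they are stable under limits, retracts
and pushforwards, and a stalkwise equivalence between hypersheaves is an
equivalence. The \emph{hypercompletion} of $F$ is characterised as a stalkwise
equivalence from $F$ to a hypersheaf.

\begin{definition}[Constructibility]
A presheaf $F$ on $X$ is \emph{constructible} if $s_a^*F$ is a locally
constant sheaf for every stratum $s_a\colon X_a\to X$. We write
$\Hyp_A(X)\subset\Sh_A(X)$ for the $\infty$-categories of constructible
hypersheaves and of constructible sheaves.
\end{definition}

\begin{definition}[Singular shape {\cite[A.4.15]{HA}}]\label{def:shape}
A space $Z$ is \emph{locally of singular shape} if $|\Sing W|\to W$ is a shape
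equivalence for every open $W\subset Z$. In other words, for every
$K\in\Spaces$, the diagonal maps $K\to\Map(\Sing W,K)$ exhibit the presheaf
$W\mapsto\Map(\Sing W,K)$ as the constant sheaf on $Z$ with value $K$.
\end{definition}

\subsection{Recollections}

Besides the general formalism of $\infty$-categories, the proofs of the two
theorems use the following facts. None of them involves a stratification, and
the last two serve only for the colimit case.

\begin{itemize}
\item[(R1)] A locally constant sheaf on a non-empty convex subset of $\RR^n$
is constant, and the constant sheaf with value $K$ on such a set has $K$ as
its space of global sections (\cite[\S\S A.1--A.2]{HA}; see also
\cite[Theorem~0.2]{HPT}).

\item[(R2)] If $F$ is a sheaf on a compact Hausdorff space and $D$ is a closed
subset, then $\varinjlim_{U\supset D}F(U)\simeq\Gamma(D,F|_D)$
\cite[7.1.5.6]{HTT}.

\item[(R3)] Every sheaf on a subspace of $\RR^n$ is a hypersheaf
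\cite[7.2.3.6 \& 7.2.1.12]{HTT}.

\item[(R4)] Let $E$ be a simplicial set and $\Delta/E$ its category of
simplices. Restriction along the first vertex map
$(\Delta/E)^{\mathrm{op}}\to E$, which is natural in $E$, is a fully faithful
functor $\Fun(E,\Spaces)\to\PSh(\Delta/E)$. Its image consists of the
presheaves $G$ satisfying the \emph{first vertex condition}: for every simplex
$\sigma$, with first vertex $\sigma_0$, the map $G(\sigma)\to G(\sigma_0)$ is
an equivalence. This is Joyal's localisation theorem \cite[Theorem~1.3]{St},
applied to $E^{\mathrm{op}}$.

\item[(R5)] A map of sheaves which is an equivalence on an open subset and on
its closed complement is an equivalence \cite[A.5.11]{HA},
\cite[\S7.3.2]{HTT}.

\item[(R6)] If $Y$ is the colimit of a sequence $Y_0\to Y_1\to\cdots$ of
closed embeddings of paracompact spaces, then restriction is an equivalence
$\Sh(Y)\simeq\varprojlim_n\Sh(Y_n)$ \cite[7.1.5.8]{HTT}.
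\end{itemize}

\section{Local computations}

\subsection{Contractions}

\begin{definition}[Contraction]
A \emph{contraction} of an $A$-stratified space $C$ onto a point $c$ is a
continuous map $h\colon[0,1]\times C\to C$ such that $h(0,y)=h(t,c)=c$ and
$h(1,y)=y$, and such that $h(t,y)$ lies in the stratum of $y$ whenever $t>0$.
\end{definition}

\begin{example}\label{ex:contractions}
Scaling the radius contracts $\Cone_\varepsilon(L)$ onto $0$.

Let $|\Delta^n|$ be stratified by means of an exit simplex. The formula
$h(t,y)=(1-t)c+ty$ contracts it onto its first vertex. For an arbitrary point
$c$, with last non-zero coordinate of index $i$, the same formula contracts
onto $c$ every convex neighbourhood of $c$ contained in $\{t_i>0\}$.
\end{example}

\begin{lemma}\label{lem:contraction}
Suppose that $C$ contracts onto $c$. Let $W$ be a topological space, and
stratify $W\times C$ through $C$. Then for every functor
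$G\colon\Exit(W\times C)\to\Spaces$, the restriction map
$G[W\times C]\to G[W\times\{c\}]$ is an equivalence.
\end{lemma}

\begin{proof}
Put $E=\Exit(C)$. For an $n$-simplex $\sigma$ of $E$, the formula
\[
  (1-t,\,tp)\longmapsto h(t,\sigma(p)),
  \qquad t\in[0,1],\quad p\in|\Delta^n|,
\]
defines an $(n+1)$-simplex of $E$ with first vertex $c$ and opposite face
$\sigma$. This construction commutes with the simplicial operators acting on
$\sigma$, so it defines a map $\Delta^0\star E\to E$. Its composite with
$\Delta^1\times E\to\Delta^0\star E$ is a homotopy from the constant map $c$
to the identity, which is constant on $c$. Hence $\{c\}\subset E$ is a retract
of
\[
  (\{0\}\times E)\cup(\Delta^1\times\{c\})\subset\Delta^1\times E.
\]
It is therefore left anodyne, and so is its product with $\Sing W$
\cite[2.1.2.7]{HTT}. That product is the inclusion
$\Exit(W\times\{c\})\subset\Exit(W\times C)$, and restriction along a left
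anodyne map does not change limits \cite[\S4.1.1]{HTT}.
\end{proof}

\subsection{Functors on a cone}

The restriction of a sheaf to a slice of a product can be computed with
product neighbourhoods alone. This is why we do not need paracompactness.

\begin{lemma}\label{lem:slice}
Let $F$ be a presheaf on a product $Z\times C$, let $c\in C$ and let
$i\colon Z\to Z\times C$ be the map $z\mapsto(z,c)$. Then $i^*F$ is the
sheafification of
\[
  F'\colon W\longmapsto\varinjlim_{O\ni c}F(W\times O),
\]
where $O$ ranges over the open neighbourhoods of $c$.
\end{lemma}

\begin{proof}
There is a natural map from the sheafification of $F'$ to $i^*F$, and both
sides are colimit-preserving functors $\PSh(Z\times C)\to\Sh(Z)$. So we may
assume that $F$ is represented by an open set $U$. Then $F'$ is the sieve of
those $W$ such that $W\times O\subset U$ for some $O\ni c$. This sieve covers
the open set $i^{-1}(U)$, which represents $i^*F$.
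\end{proof}

\begin{proposition}[Cone computation]\label{prop:cone}
Let $X$ be conically stratified, with strata locally of singular shape, and
let $G\colon\Exit(X)\to\Spaces$ be a functor. Then the evaluation map
$(\Psi G)_x\to G(x)$ is an equivalence for every $x\in X$, and the presheaf
$\Psi G$ is constructible.
\end{proposition}

\begin{proof}
Choose a conical neighbourhood $Z\times\Cone(L)$ with $x\in Z$. The constant
sheaf with value $K$ has stalk $K$. So by Definition~\ref{def:shape},
evaluation at $x$ is an equivalence
\begin{equation}\label{eq:germ}
  \varinjlim_{x\in W\subset Z}\Map(\Sing W,K)\simeq K
\end{equation}
for every $K\in\Spaces$. For $K=\Sing Z$, this shows that the identity and the
constant map $x$ have the same germ: the inclusion $\Sing W\to\Sing Z$ is
null-homotopic for some $W\ni x$. After shrinking $Z$, we may thus assume that
$G$ is constant on $\Sing Z$, with value $K=G(x)$.
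Lemma~\ref{lem:contraction} now gives equivalences
\[
  (\Psi G)(W\times\Cone_\varepsilon(L))\simeq G[W]\simeq\Map(\Sing W,K),
\]
natural in the open set $W\subset Z$ and in $\varepsilon>0$, and compatible
with evaluation. Taking the colimit over $\varepsilon$ and $W\ni x$ proves the
first claim, by \eqref{eq:germ}. Taking the colimit over $\varepsilon$ alone
shows that the pullback of $\Psi G$ to $Z$ is the constant sheaf with value
$K$, by Lemma~\ref{lem:slice}.
\end{proof}

\subsection{Sheaves on a simplex}

\begin{proposition}[Simplex computation]\label{prop:simplex}
Let $F$ be a constructible presheaf on an $A$-stratified space $X$. For every
exit simplex $\sigma\colon|\Delta^n|\to X$, restriction to the first vertex is
an equivalence
\[
  \Gamma(|\Delta^n|,\sigma^*F)\simeq F_{\sigma_0}.
\]
\end{proposition}

\begin{proof}
By induction on $n$, it suffices to show for $n\geq1$ that restriction to the
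face $D=\{t_n=0\}$ does not change the global sections of $F'=\sigma^*F$. For
$0<\varepsilon<1$, cover $|\Delta^n|$ by the two open sets
\[
  S=\{t_n>0\}\qquad\text{and}\qquad N_\varepsilon=\{t_n<\varepsilon\}.
\]
Since $\sigma$ maps $S$ into one stratum, $F'$ is locally constant on $S$.
Both $S$ and $S\cap N_\varepsilon$ are convex and non-empty, so
$F'(S)\to F'(S\cap N_\varepsilon)$ is an equivalence by (R1). By the sheaf
condition, $F'(|\Delta^n|)\to F'(N_\varepsilon)$ is a base change of this map,
hence an equivalence. The $N_\varepsilon$ form a basis of neighbourhoods of
$D$, and we conclude by (R2).
\end{proof}

\section{Representation theorems}

\subsection{Test spaces}

Fix an $A$-stratified space $X$. To compare open sets with exit simplices, we
put them in one category.

\begin{definition}[Test space]
A \emph{test space} is a space over $X$ which is either an open subset of $X$,
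or an open subset of $|\Delta^n|$ mapped to $X$ by the restriction of an exit
simplex. Test spaces and all continuous maps over $X$ between them form a
small category $\Test$.
\end{definition}

A presheaf $P$ on $\Test$ restricts to a presheaf $P_Y$ on the poset
$\Opens(Y)$ of open subsets of each test space $Y$. The \emph{stalks} of $P$
are the stalks of all the $P_Y$. As usual on a big site, the $P_Y$ can be
hypercompleted simultaneously.

\begin{lemma}\label{lem:H}
There are a functor $\Hy\colon\PSh(\Test)\to\PSh(\Test)$ and a natural map
$P\to\Hy P$ such that $P_Y\to(\Hy P)_Y$ is a hypercompletion for every test
space $Y$. In particular, $\Hy$ inverts stalkwise equivalences.
\end{lemma}

\begin{proof}
Stalks preserve colimits. Hence there is a natural stalkwise equivalence
$P\to\Hy P$ whose target is local with respect to all stalkwise equivalences
\cite[5.5.4.15 \& 5.5.4.16]{HTT}. To see that $(\Hy P)_Y$ is a hypersheaf, it
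suffices to check that the left adjoint of $P\mapsto P_Y$ preserves stalkwise
equivalences. This adjoint sends $F\in\PSh(Y)$ to the presheaf
\begin{equation}\label{eq:kan}
  Y'\longmapsto\coprod_{g\colon Y'\to Y}\ \varinjlim_{V\supset g(Y')}F(V).
\end{equation}
The stalk of this presheaf at $y'\in Y'$ is the coproduct of the stalks
$F_{g(y')}$, indexed by the germs at $y'$ of maps $g$ to $Y$ over $X$. The
claim follows.
\end{proof}

Let $\Simp=\Delta/\Exit(X)$ be the category of exit simplices. The evident
functors
\[
  \Simp\xrightarrow{\ u\ }\Test\xleftarrow{\ v\ }\Opens(X)
\]
give adjunctions $u^*\dashv u_*$ and $v_!\dashv v^*$ between
$\infty$-categories of presheaves, where $u^*$ and $v^*$ are the restrictions.
By (R4), we identify $\Fun(\Exit(X),\Spaces)$ with the full subcategory of
$\PSh(\Simp)$ defined by the first vertex condition.

\paragraph{From functors to presheaves.}
Let $G\in\Fun(\Exit(X),\Spaces)$. For a test space $Y$, the comma category
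$u/Y$ is $\Delta/\Exit(Y)$, and $(u_*G)(Y)$ is the limit of $G$ over its
opposite. A limit is a space of maps out of the terminal object, so the full
faithfulness in (R4), for $E=\Exit(Y)$, gives $(u_*G)(Y)\simeq G[Y]$. In
particular
\[
  \Psi=v^*u_*.
\]

\paragraph{From presheaves to functors.}
Let $F$ be a presheaf on $X$. By \eqref{eq:kan}, the restriction of $v_!F$ to
a test space is the presheaf pullback of $F$. We set
\[
  \Phi=u^*\,\Hy\,v_!.
\]
On a simplex, hypercompletion is sheafification by (R3). Therefore
$(\Phi F)(\sigma)\simeq\Gamma(|\Delta^n|,\sigma^*F)$, and by the universal
property of sheafification the simplicial operators act by pulling back
sections. Proposition~\ref{prop:simplex} thus says that \emph{$\Phi F$
satisfies the first vertex condition whenever $F$ is constructible}.

\subsection{Conical case}

\begin{theorem}[Representation, conical case]\label{thm:conical}
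Let $X$ be a conically $A$-stratified space whose strata are locally of
singular shape. Then $\Psi$ and $\Phi$ are inverse equivalences
\[
  \Fun(\Exit(X),\Spaces)\simeq\Hyp_A(X).
\]
Moreover, the hypercompletion of a constructible presheaf $F$ is $\Psi\Phi F$.
\end{theorem}

\begin{proof}
Let $G\in\Fun(\Exit(X),\Spaces)$ and put $P=u_*G$, so that $P(Y)=G[Y]$ and
$v^*P=\Psi G$. The presheaf $\Psi G$ is constructible by
Proposition~\ref{prop:cone}.

\smallskip\noindent
\emph{Step 1: $\Phi\Psi G\simeq G$.}
Consider the natural maps
\[
  \Phi\Psi G=u^*\Hy v_!v^*P
  \xrightarrow{\ \alpha\ }u^*\Hy P
  \xleftarrow{\ \beta\ }u^*P
  \xrightarrow{\ \gamma\ }G,
\]
where $\alpha$ and $\gamma$ come from the counits and $\beta$ from
$P\to\Hy P$. We show that all three are equivalences.

Let $y$ be a point of a test space $Y$, with image $x\in X$. On stalks at $y$,
the counit $v_!v^*P\to P$ is the restriction map
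\[
  (\Psi G)_x\longrightarrow\varinjlim_{y\in V\subset Y}G[V].
\]
If $Y$ is open in $X$, this is clearly an equivalence. If $Y$ is open in a
simplex, evaluation identifies both sides with $G(x)$: the source by
Proposition~\ref{prop:cone}, and the target by Lemma~\ref{lem:contraction}
applied to small convex neighbourhoods of $y$
(Example~\ref{ex:contractions}). So this counit is a stalkwise equivalence,
and $\alpha$ is an equivalence.

At a simplex $\sigma$, the map $\gamma$ is the evaluation map
$G[\,|\Delta^n|\,]\to G(\sigma_0)$. It is an equivalence by
Lemma~\ref{lem:contraction}, since $|\Delta^n|$ contracts onto its first
vertex.

Both $G$ and $\Phi\Psi G$ satisfy the first vertex condition, the latter
because $\Psi G$ is constructible. Hence so do the source and the target of
$\beta$, and it is enough to test $\beta$ on vertices. There it is an
equivalence, because the value of a presheaf on a one-point test space is one
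of its stalks.

\smallskip\noindent
\emph{Step 2: $\Psi G$ is a hypersheaf.}
The unit of $u^*\dashv u_*$ gives a commutative square
\[
  \begin{tikzcd}[column sep=large]
    P \arrow[r] \arrow[d] & \Hy P \arrow[d] \\
    u_*u^*P \arrow[r,"u_*\beta"] & u_*u^*\Hy P.
  \end{tikzcd}
\]
By the triangle identity, the left map is a section of $u_*\gamma$. So the
left and bottom maps are equivalences by Step~1, and $P$ is a retract of
$\Hy P$. Thus $\Psi G=P_X$ is a retract of the hypersheaf $(\Hy P)_X$, and it
belongs to $\Hyp_A(X)$.

\smallskip\noindent
\emph{Step 3: $\Psi\Phi F$ is the hypercompletion of $F$.}
For a constructible presheaf $F$, the units give a natural map
\[
  \eta\colon F\longrightarrow v^*\Hy v_!F
  \longrightarrow v^*u_*u^*\Hy v_!F=\Psi\Phi F.
\]
For $x\in U$, the composite of $\eta(U)$ with evaluation at $x$ is restriction
along the map of test spaces $\{x\}\to U$. That is, it is the germ map
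$F(U)\to(\Phi F)(x)=F_x$. So the composite
\[
  F_x\xrightarrow{\ \eta_x\ }(\Psi\Phi F)_x\longrightarrow(\Phi F)(x)=F_x
\]
is the identity. Its second map is an equivalence by
Proposition~\ref{prop:cone}. Hence $\eta$ is a stalkwise equivalence, and its
target is a hypersheaf by Step~2. In particular $\eta$ is an equivalence when
$F\in\Hyp_A(X)$.
\end{proof}

\subsection{Colimit case}

We first recover a result of Lurie \cite[A.5.9]{HA}.

\begin{corollary}[Coincidence]\label{cor:acc}
Let $X$ be as in Theorem~\ref{thm:conical}. If $A$ satisfies the ascending
chain condition, then $\Hyp_A(X)=\Sh_A(X)$.
\end{corollary}

\begin{proof}
For $F\in\Sh_A(X)$, the map $\eta\colon F\to\Psi\Phi F$ is a stalkwise
equivalence between constructible sheaves. We must show that it is an
equivalence.

Each stratum is covered by open subsets $W$ on which both sheaves are
constant. By Definition~\ref{def:shape}, a constant sheaf on $W$ is the image
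under $\Psi$ of a constant functor. It is therefore a hypersheaf, by
Theorem~\ref{thm:conical} for $W$ with a single stratum. So $\eta$ is an
equivalence on every stratum.

The open sets $X_{\geq a}$ cover $X$. If $\eta$ fails to be an equivalence on
one of them, choose $a$ maximal with this property. Then $\eta$ is an
equivalence on the open set $X_{>a}=\bigcup_{b>a}X_{\geq b}$ and on its
complement $X_a$ in $X_{\geq a}$, which contradicts (R5).
\end{proof}

\begin{theorem}[Representation, colimit case]\label{thm:colimit}
Let $A$ be the union of downward closed subposets
$A_{\leq0}\subset A_{\leq1}\subset\cdots$ satisfying the ascending chain
condition. Let $X$ be an $A$-stratified space which is the colimit of their
preimages $X_{\leq n}$. Suppose that each $X_{\leq n}$ is paracompact and
conically stratified, with strata locally of singular shape. Then $\Psi$ is an
equivalence
\[
  \Fun(\Exit(X),\Spaces)\simeq\Hyp_A(X)=\Sh_A(X).
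\]
\end{theorem}

\begin{proof}
Theorem~\ref{thm:conical} and Corollary~\ref{cor:acc}, applied to
$X_{\leq n}\to A_{\leq n}$, give equivalences
\[
  \Psi_n\colon\Fun(\Exit(X_{\leq n}),\Spaces)
  \simeq\Hyp_A(X_{\leq n})=\Sh_A(X_{\leq n}).
\]
They commute with restriction. Indeed, for a functor $G$ on
$\Exit(X_{\leq n+1})$, the maps $G[U]\to G[U\cap X_{\leq n}]$ define a natural
map $(\Psi_{n+1}G)|_{X_{\leq n}}\to\Psi_n(G|_{X_{\leq n}})$. It is a stalkwise
equivalence by Proposition~\ref{prop:cone}. Its source and target are
constructible sheaves on $X_{\leq n}$, hence hypersheaves, so it is an
equivalence.

Every exit simplex of $X$ lies in some $X_{\leq n}$, and so does every
stratum. Using (R6), we obtain
\[
  \Fun(\Exit(X),\Spaces)
  \simeq\varprojlim_n\Fun(\Exit(X_{\leq n}),\Spaces)
  \simeq\varprojlim_n\Sh_A(X_{\leq n})
  \simeq\Sh_A(X).
\]
The inverse of the equivalence (R6) is its right adjoint. So this composite
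sends $G$ to the limit of the pushforwards to $X$ of the hypersheaves
$\Psi_n(G|_{X_{\leq n}})$. This limit is a hypersheaf, which proves
$\Hyp_A(X)=\Sh_A(X)$. Its value on $U$ is
$\varprojlim_nG[U\cap X_{\leq n}]\simeq G[U]$, so it is $\Psi G$.
\end{proof}

\section{Complements}

The proofs above do not depend on the following remarks.

\begin{remark}[Functoriality]
Let $f\colon X'\to X$ be a stratified map, where each space satisfies the
hypotheses of one of the two theorems. Let $G$ be a functor on $\Exit(X)$ and
$G'$ its restriction to the exit paths of $X'$. The natural map
$f^*\Psi G\to\Psi G'$ is a stalkwise equivalence, since both stalks at $x'$
are $G(f(x'))$. Hence restriction of functors corresponds to hypercompleted
pullback of sheaves. Compare \cite[\S3.2]{Le} and \cite{PT}.
\end{remark}

\begin{remark}[Locally weakly contractible strata]
The same proof gives the theorem of \cite{PT} for coefficients in $\Spaces$.
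There the strata are locally weakly contractible, and a sheaf is
hyperconstructible if its restrictions to the strata are locally constant up
to hypercompletion. Formula \eqref{eq:germ} still holds, so the proof of
Proposition~\ref{prop:cone} computes the stalks of $\Psi G$ and shows that it
is hyperconstructible. Proposition~\ref{prop:simplex} holds for
hyperconstructible presheaves, by (R3) applied to the open subsets of $S$. The
proof of Theorem~\ref{thm:conical} is unchanged.
\end{remark}

\begin{remark}[Other exhaustions]
The terms of the sequence in Theorem~\ref{thm:colimit} are unions of strata,
as in the precise statement of \cite[\S3.2]{Le}. This is not essential. Let
$X$ be the colimit of closed paracompact subspaces
$Y_0\subset Y_1\subset\cdots$. Suppose that the induced stratification of each
$Y_n$ is conical, takes values in a subposet satisfying the ascending chain
condition, and has strata locally of singular shape. By compactness, every
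singular simplex lies in some $Y_n$. The proof above then identifies
$\Fun(\Exit(X),\Spaces)$, through $\Psi$, with the sheaves on $X$ that are
constructible on each $Y_n$, and shows that these are hypersheaves. It remains
to see that $\Psi G$ is locally constant on each stratum $X_a$.

Let $W\subset X_a$ be open and put $W_n=W\cap Y_n$. The set $W$ is closed in
an open subset $U$ of $X$. Pushforward to $U$, followed by the left adjoint of
restriction to $U$, is a fully faithful functor $\Sh(W)\to\Sh(X)$ which
commutes with restriction to each $Y_n$ \cite[7.3.2.13]{HTT}. By (R6), the
functor $\Sh(W)\to\varprojlim_n\Sh(W_n)$ is therefore fully faithful. In
particular, the constant sheaf with value $K$ has sections
$\varprojlim_n\Map(\Sing W_n,K)\simeq\Map(\Sing W,K)$ over $W$, so $X_a$ is
locally of singular shape. As in Proposition~\ref{prop:cone}, it is then
covered by open sets $W$ such that $G$ is constant on $\Sing W$, say with
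value $K$. For such a $W$, the sheaf $(\Psi G)|_W$ and the constant sheaf with
value $K$ have the same image in $\varprojlim_n\Sh(W_n)$, namely the tower of
the $\Psi(G|_{W_n})$. Hence they are equivalent.
\end{remark}

\begin{thebibliography}{vDdB}

\bibitem[AFR]{AFR}
D.~Ayala, J.~Francis and N.~Rozenblyum,
\emph{A stratified homotopy hypothesis},
J.~Eur. Math. Soc. \textbf{21} (2019); arXiv:1502.01713.

\bibitem[Cl]{Cl}
A.~Clough,
\emph{The homotopy theory of differentiable sheaves},
arXiv:2309.01757.

\bibitem[HA]{HA}
J.~Lurie,
\emph{Higher Algebra}, September 2017.

\bibitem[HPT]{HPT}
P.~J. Haine, M.~Porta and J.-B. Teyssier,
\emph{The homotopy-invariance of constructible sheaves},
Homology Homotopy Appl. \textbf{25} (2023), no.~2, 97--128; arXiv:2010.06473.

\bibitem[HTT]{HTT}
J.~Lurie,
\emph{Higher Topos Theory},
Annals of Mathematics Studies 170, Princeton University Press, 2009.

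\bibitem[Le]{Le}
D.~Lejay,
\emph{Constructible hypersheaves via exit paths},
arXiv:2102.12325.

\bibitem[PT]{PT}
M.~Porta and J.-B. Teyssier,
\emph{Topological exodromy with coefficients},
arXiv:2211.05004.

\bibitem[St]{St}
D.~Stevenson,
\emph{Covariant model structures and simplicial localization},
North-West. Eur. J. Math. \textbf{3} (2017); arXiv:1512.04815.

\bibitem[Tr]{Tr}
D.~Treumann,
\emph{Exit paths and constructible stacks},
Compos. Math. \textbf{145} (2009); arXiv:0708.0659.

\bibitem[vDdB]{vDdB}
R.~van Dobben de Bruyn,
\emph{A condensed proof of the pro-\'etale and \'etale exodromy theorems},
arXiv:2605.22499.

\end{thebibliography}

\end{document}
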